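# Periods of Configuration Spaces of Finite Representation Type Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas attach a configuration space and a stringy amplitude to every algebra of finite representation type. In type $A$ the space is $\mathcal M_{0,n}$, whose periods are multiple zeta values by a theorem of Brown. We show that the general family is universal. The values at integer points of its amplitudes, over all real orderings, span exactly the real Kontsevich–Zagier periods. Every simple constituent of the cohomology of a smooth projective variety over $\mathbb Q$ occurs, up to Tate twist, in the cohomology of one of the spaces. Both statements hold for algebras whose indecomposable modules have dimension at most three. We also show that every positive period is a normalized high-energy limit of an amplitude over the positive part, and that ordinary tree-level open string integrals suffice for this.

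## 1. Introduction

Let $\Lambda$ be a finite-dimensional $\mathbb C$-algebra of finite representation type, with $n$ simple modules. The paper [AFPST] constructs from $\Lambda$ an $n$-dimensional affine variety $\mathcal M_\Lambda$, whose coordinates $u_Y$ satisfy the $u$-equations, and a stringy amplitude
$$
\mathcal A_\Lambda(X)=\int_{\mathbb R_{>0}^n}\prod_Y u_Y^{X_Y}\,\frac{dy_1}{y_1}\cdots\frac{dy_n}{y_n}.
$$
(We set $\alpha'=1$.) In this paper we ask which numbers and which motives this construction produces.

The model is type $A$. There $\mathcal M_\Lambda=\mathcal M_{0,n+3}$, and $\mathcal A_\Lambda$ is the Koba–Nielsen integral. Brown [Br] proved that its convergent values at integer points are rational linear combinations of multiple zeta values. His theorem is the number-theoretic motivation given in [AFPST, §1.4].

The real points of $\mathcal M_{0,n+3}$ split into cyclic orderings, each with its own partial amplitude, and Brown's theorem applies to all of them. Beyond type $A$, the role of the orderings is played by the *orthants*, the sets on which the $u_Y$ have prescribed signs [AHLT, §V]. We write $\mathcal A^O_\Lambda$ for the amplitude of an orthant $O$.

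### 1.1. Summary of main results

We call $\Lambda$ *sparse* if it has radical square zero, its quiver has no oriented cycles or multiple arrows, and its indecomposable modules have dimension at most three. Our first result identifies what replaces the multiple zeta values in Brown's theorem.

1. The convergent values of the amplitudes $\mathcal A^O_\Lambda$ at integer points span the $\mathbb Q$-vector space of all real periods. Each real period is a combination of values of one amplitude, for one orthant of one sparse algebra (Theorem 5.1).

No algebraic coefficients or powers of $\pi$ are needed. So Brown's theorem can extend to all $\Lambda$ only if every real period is a combination of multiple zeta values, which would contradict Grothendieck's period conjecture. In cohomology the failure is unconditional.

2. Let $W$ be a simple Galois representation, or a simple Hodge structure, occurring in the cohomology of a smooth projective variety over $\mathbb Q$. Then a Tate twist of $W$ occurs in $H^n(\mathcal M_\Lambda)$ for some sparse $\Lambda$ (Theorem 6.1).

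Our third result concerns the amplitude $\mathcal A_\Lambda$ over the positive part, in the high-energy limit of Gross and Mende [GM]. Write $\mathrm B$ for Euler's beta function, which is the amplitude of type $A_1$.

3. Every positive real period is equal to a limit
$$
\lim_{N\to\infty}\frac{\mathcal A_\Lambda(X+NX')}{\prod_j \mathrm B(a_jN,\,b_jN)},
$$
with $X,X',a_j,b_j$ integral. Here $\Lambda$ can be taken of type $A$ (Theorem 7.1).

Thus ordinary open string integrals, which give only multiple zeta values at integer points, give every period asymptotically.

We do not prove that the integer values of $\mathcal A_\Lambda$ on the positive part alone span all periods: (1) uses other orthants, and (3) uses a limit. That question remains open.

### 1.2. Relation to earlier work

For Dynkin types, the point counts of $\mathcal M_\Lambda$ were studied in [AHL, AHLT, HWZZ], and were found to be polynomial or quasi-polynomial in the cases computed. We know of no earlier universality result for these spaces or their amplitudes.

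Encoding arithmetic in a configuration goes back to von Staudt and underlies Mnëv's theorem [Mn]. Section 7 uses a version of von Staudt's constructions on a line. The closest precedent for (2) is the theorem of Belkale and Brosnan [BB] that graph hypersurfaces generate a localization of the Grothendieck ring of varieties. For (1) and (3) we start from Ayoub's presentation of periods [Ay] and an argument of Artin and Mazur [AM].

Two further ingredients give (1). The first is that the $F$-polynomials of a sparse algebra can carry out any subtraction-free computation. The second is an exact identity that converts an integral over the graph of this computation into an integral over an adjacent orthant.

## 2. Background

### 2.1. Configuration spaces and amplitudes

The $F$-polynomial of a module $M$ is $F_M=\sum_{\mathbf d}\chi(\operatorname{Gr}_{\mathbf d}M)\,y^{\mathbf d}$. We need two facts from [AFPST].

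* $\mathcal M_\Lambda$ is the open subset of the torus with coordinates $y_1,\dots,y_n$ on which no $F_M$ vanishes (Theorem 5.10 there). This description defines it over $\mathbb Q$.
* The $u_Y$ are Laurent monomials in the $y_i$ and the $F_M$, and conversely (Section 5 and Lemmas 6.1 and 6.2 there).

By a *monomial* we mean such a Laurent monomial, up to sign. An orthant is thus a nonempty subset of $\mathcal M_\Lambda(\mathbb R)$ given by prescribing the signs of all the $y_i$ and $F_M$.

**Definition 2.1.** The *partial amplitude* of an orthant $O$ is
$$
\mathcal A_\Lambda^O(X)=\int_O\prod_Y|u_Y|^{X_Y}\,\Big|\frac{dy_1}{y_1}\cdots\frac{dy_n}{y_n}\Big|.
$$
An *integer value* is its value at an integer vector $X$ for which the integral converges.

The integer values are therefore the convergent integrals over $O$ of the absolute values of monomials.

### 2.2. Sparse algebras

Let $Q$ be a quiver without oriented cycles or multiple arrows, and let $\Lambda$ be its path algebra modulo all paths of length two. We use the convention that an arrow $i\to v$ gives a module with top $S_i$ and socle $S_v$.

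The *separated quiver* of $Q$ has two vertices $v^+,v^-$ for each vertex $v$, and an arrow $i^+\to v^-$ for each arrow $i\to v$. The non-simple indecomposable $\Lambda$-modules correspond to the non-simple indecomposable representations of the separated quiver [ARS, §X.2].

In particular, $\Lambda$ is sparse, and of finite representation type, if every component of the separated quiver has at most three vertices. Its indecomposables are then the following, and their $F$-polynomials are found by listing submodules.

| module | support | $F$-polynomial |
|---|---|---|
| simple | $v$ | $1+y_v$ |
| arrow | $i\to v$ | $1+y_v(1+y_i)$ |
| in-star | $i\to v\leftarrow j$ | $1+y_v(1+y_i)(1+y_j)$ |
| out-star | $v\leftarrow i\to v'$ | $(1+y_v)(1+y_{v'})+y_iy_vy_{v'}$ |

### 2.3. Periods

A *real period* is an absolutely convergent integral of a rational function with rational coefficients, over a subset of $\mathbb R^d$ defined by polynomial inequalities with rational coefficients [KZ]. The real periods form a $\mathbb Q$-algebra. Every integer value of a partial amplitude is a real period.

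**Theorem 2.2** (Ayoub [Ay, §2]; see also [Fr, §3.1]). *Every period has the form $\int_{[0,1]^d}f\,dx$, where $f$ is holomorphic near the closed unit polydisc and algebraic over $\mathbb Q(x_1,\dots,x_d)$.*

For a real period we may take real parts. So we may assume that $f$ is real analytic near $[0,1]^d$ and algebraic over $\mathbb Q(x)$.

## 3. A normal form for periods

Call a function *regular* on a box if it is a quotient of polynomials over $\mathbb Q$ whose denominator does not vanish on the box. A *wall* is a polynomial $P\in\mathbb Q[x_1,\dots,x_d,\xi]$ such that $\partial_\xi P>0$ on $[0,1]^{d+1}$ and $P(x,0)<0<P(x,1)$ on $[0,1]^d$. A wall has a unique root $\xi=\varphi(x)$ in $(0,1)$.

**Proposition 3.1.** *Let $\alpha$ be a real period. There are walls $P_l(x,\xi_l)$ with roots $\varphi_l$, for $1\le l\le m$, and a function $R(x,\xi_1,\dots,\xi_m)$ regular on $[0,1]^{d+m}$, such that*
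$$
\alpha=\int_{[0,1]^d}R\big(x,\varphi_1(x),\dots,\varphi_m(x)\big)\,dx. \tag{3.1}
$$
*If $\alpha>0$, then $R$ can be chosen positive on $[0,1]^{d+m}$.*

The proof rests on a local statement, which follows the argument of [AM].

**Lemma 3.2.** *Let $f$ be real analytic near $x_0\in\mathbb R^d$ and algebraic over $\mathbb Q(x)$. Then near $x_0$ we have $f=R(x,\varphi(x))$, where $\varphi$ is real analytic, $\varphi(x)$ is a simple root of a polynomial $P\in\mathbb Q[x,\xi]$, and $R\in\mathbb Q(x,\xi)$ is defined at $(x_0,\varphi(x_0))$.*

*Proof.* Let $\mathcal O$ be the ring of real analytic germs at $x_0$. Let $C$ be the integral closure of $\mathbb Q[x,f]$ in its fraction field. It is a finitely generated normal domain of dimension $d$. Since $\mathcal O$ is integrally closed, $C\subset\mathcal O$.

Taylor expansion gives a map $C\otimes\mathbb C\to\mathbb C[[x-x_0]]$, and hence a closed point of the normal scheme $\operatorname{Spec}(C\otimes\mathbb C)$. By Zariski's theorem on analytic normality, the completed local ring at this point is a domain of dimension $d$. It surjects onto $\mathbb C[[x-x_0]]$, so this surjection is an isomorphism. Thus $\mathbb Q[x]\to C$ is étale at the prime of germs vanishing at $x_0$.

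An étale map is locally standard étale [St, Tag 00UE]. So for some $h\in C$ with $h(x_0)\ne0$, the ring $C[1/h]\subset\mathcal O$ is isomorphic over $\mathbb Q[x]$ to a ring $(\mathbb Q[x,\xi]/(P))[1/g]$ in which $\partial_\xi P$ is invertible. Take $\varphi$ to be the image of $\xi$. ∎

*Proof of Proposition 3.1.* Write $\alpha=\int f$ as in §2.3, and apply Lemma 3.2 at each point of $[0,1]^d$. Around $(x_0,\varphi(x_0))$ choose a small box $J\times[\xi^-,\xi^+]$ with rational corners. We require that $R$ is regular and $\partial_\xi P\neq0$ on it, and that $\xi^-<\varphi<\xi^+$ on $J$. We may assume $\partial_\xi P>0$.

By compactness, $[0,1]^d$ can be cut into finitely many rational cubes, each contained in such a $J$. Rescale each cube and its $\xi$-interval to unit size, and add the resulting integrands. This gives (3.1).

Now suppose $\alpha>0$. Choose $g\in\mathbb Q[x]$ within $\alpha/3$ of the integrand of (3.1), uniformly on $[0,1]^d$. Replace $R$ by
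$$
R-g+\int_{[0,1]^d} g\,dx+\lambda\sum_lP_l^2,\qquad \lambda\in\mathbb Q .
$$
The integral (3.1) is unchanged. The new function is positive on the common zero set of the $P_l$. By compactness it is positive on the whole cube when $\lambda$ is large. ∎

We write $e=d+m$, $I=[0,1]^e$ and $w=(x,\xi)$, and we put $a_+=\max(a,0)$.

**Corollary 3.3.** *In Proposition 3.1, there is a polynomial $D\in\mathbb Q[w]$ with $D>1$ on $I$ and the following property. For every $N\ge1$ there is $R_N\in\mathbb Q[w,1/D]$ such that*
$$
\alpha=\int_I R_N\prod_l (P_l)_+^N\,dw .
$$

*Proof.* Choose $D>1$ divisible by the denominator of $R$, by each $\partial_{\xi_l}P_l$ and by each $P_l(x,1)$. Put $p_l=P_l/P_l(x,1)$. The derivation $\partial_l=(\partial_{\xi_l}p_l)^{-1}\partial_{\xi_l}$ preserves $\mathbb Q[w,1/D]$.

As $\xi_l$ goes from $\varphi_l$ to $1$, the function $p_l$ increases from $0$ to $1$. For $h\in\mathbb Q[w,1/D]$, repeated integration by parts in $p_l$ therefore gives
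$$
h\big|_{\xi_l=\varphi_l}=\frac{(-1)^{N+1}}{N!}\int_0^1(p_l)_+^N\;\partial_l^{N+1}\big((1-p_l)^{N+1}h\big)\;\partial_{\xi_l}p_l\;d\xi_l .
$$
Apply this to $R$ for each $l$ in turn. ∎

It is important below that $D$ and the $P_l$ do not depend on $N$.

## 4. Circuits

The Möbius map $\rho(y)=-1/(1+y)$ has order three. It cyclically permutes the points $0,-1,\infty$, and also the intervals $(0,\infty)$, $(-1,0)$, $(-\infty,-1)$. The $F$-polynomial of an arrow $i\to v$ vanishes exactly when $y_v=\rho(y_i)$. We use this to carry a value along a path.

**Definition 4.1.** A *circuit* is a quiver without oriented cycles or multiple arrows, in which each vertex $v$ has a *type* $\kappa(v)\in\mathbb Z/3$ and is of one of four kinds.

* An *input* has type $0$ and no incoming arrow.
* A *relay* has one incoming arrow $i\to v$, and $\kappa(v)=\kappa(i)+1$.
* A *gate* has type $0$ and two incoming arrows $i\to v\leftarrow j$, with $\kappa(i)=2$ and $\kappa(j)\in\{0,1\}$.
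* A *test* has type $0$, no outgoing arrow, and an ordered pair of incoming arrows $i\to v\leftarrow j$, with $\kappa(i)=\kappa(j)=2$.

Each vertex has at most two outgoing arrows. If it has two, then it has type $0$ and both arrows end at relays.

The last condition ensures that the components of the separated quiver have at most three vertices. So a circuit defines a sparse algebra $\Lambda$.

Define coordinates $r_v$ by $y_v=\rho^{\kappa(v)}(r_v)$:

| $\kappa(v)$ | $y_v$ | $1+y_v$ |
|---|---|---|
| $0$ | $r_v$ | $1+r_v$ |
| $1$ | $-1/(1+r_v)$ | $r_v/(1+r_v)$ |
| $2$ | $-(1+r_v)/r_v$ | $-1/r_v$ |

In each case $r_v$, $1+r_v$ and $d\log r_v/d\log y_v$ are monomials. For a relay or a gate $v$, put
$$
\gamma_v=\begin{cases} r_i & v\text{ a relay},\\ r_i/(1+r_j) & v\text{ a gate with }\kappa(j)=0,\\ r_i(1+r_j)/r_j & v\text{ a gate with }\kappa(j)=1.\end{cases}
$$

**Lemma 4.2.**

1. *For an arrow $i\to v$ with $\kappa(v)=\kappa(i)+1$, the $F$-polynomial is $r_v-r_i$ times a monomial in the $y$'s and $1+y$'s.*
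2. *For the in-star at a gate $v$, the $F$-polynomial is $1-r_v/\gamma_v$.*
3. *Every other non-simple indecomposable has positive $F$-polynomial wherever all the $r_v$ are positive.*

*Proof.* In (1), the $F$-polynomial is $(1+y_i)(y_v-\rho(y_i))$, and we apply the identity $\rho(a)-\rho(b)=(a-b)/((1+a)(1+b))$. Part (2) is read off from the two tables.

Three kinds of module remain. For the arrow $j\to v$ into a gate, both $y_v$ and $1+y_j$ are positive. The in-star at a test has $F$-polynomial $1+r_v/(r_ir_j)$. For an out-star, $y_i>0$ and $y_v,y_{v'}\in(-1,0)$. ∎

Imposing $r_v=\gamma_v$ at each relay and gate makes $r_v$ a rational function of the inputs. We call this function the *exact value* at $v$. A rational function is *subtraction-free* if it is obtained from the variables by addition, multiplication and division.

**Lemma 4.3.** *Given finitely many subtraction-free functions, there is a circuit in which each of them is an exact value. Moreover, for any prescribed ordered pairs of these functions, we can include tests whose predecessors $i,j$ have these exact values.*

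*Proof.* Put $g_0(a,b)=a/(1+b)$ and $g_1(a,b)=a(1+b)/b$. Then
$$
a/b=g_0(g_1(a,b),b),\qquad ab=a\big/\big((a/a)/b\big),\qquad a+b=g_1(a,a/b).
$$
So the functions are computed by a finite sequence of operations $g_0,g_1$. Introduce one gate for each operation, and the required tests.

From each input and each gate, grow a tree of relays that branches only at vertices of type $0$. Give it one leaf for each later use of its value. Types cycle along a path of relays, so each leaf can be given the type required by its use. Finally, join each leaf to the gate or test that uses it. ∎

## 5. Partial amplitudes span the periods

**Theorem 5.1.** *Let $\alpha$ be a real period. There are a sparse algebra $\Lambda$ and an orthant $O$ such that $\alpha$ is a $\mathbb Q$-linear combination of integer values of $\mathcal A^O_\Lambda$. Hence the integer values of all partial amplitudes span exactly the real periods.*

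### 5.1. The orthant of a circuit

Fix a circuit with $e$ inputs, and let $k$ be the total number of its relays and gates. Put $t_v=\gamma_v/r_v$ at the gates with $\kappa(j)=1$, and $t_v=r_v/\gamma_v$ at the other gates and at the relays. Define $O$ by the conditions

* $r_v>0$ at every vertex;
* $t_v<1$ at every relay and gate;
* $r_j<r_v<r_i$ at every test.

**Lemma 5.2.** *If $O$ is nonempty, then it is an orthant.*

*Proof.* The condition $r_v>0$ prescribes the signs of $y_v$ and $1+y_v$. By Lemma 4.2, the other conditions prescribe signs of $F$-polynomials.

The only $F$-polynomials whose signs are not then visibly fixed belong to the arrows $i\to v$ into gates. If $\kappa(j)=0$, then $r_v<\gamma_v<r_i$ on $O$. If $\kappa(j)=1$, then $r_v>\gamma_v>r_i$. So these signs are fixed too. ∎

Put $s_v=1/(1+r_v)$, and write $w_1,\dots,w_e$ for the $s_v$ at the inputs. Solving for the $r_v$ in the order of the arrows shows that the following functions are coordinates on $O$, each with values in $(0,1)$: the $w_i$, the $t_v$, and the $s_v$ at the tests. The only constraints are $s_i<s_v<s_j$ at each test. For a test $v$, put $\delta_v=s_j-s_i$.

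Let $\mu$ be Lebesgue measure in these coordinates. The Jacobian with respect to the $\log|y_v|$ is triangular, with monomials on the diagonal. So $\mu$ is the absolute value of a monomial times $|\prod dy_v/y_v|$. Also $\mu(O)\le1$, and each $s_v$ is a monomial with values in $(0,1)$.

Let $\mathcal S$ be the ring generated over $\mathbb Q$ by the $s_v$ with $v$ not a test. Integrating term by term, we conclude:
$$
\text{for } h\in\mathcal S,\quad \int_O h\,d\mu\ \text{ is a }\mathbb Q\text{-linear combination of integer values of }\mathcal A^O_\Lambda. \tag{5.1}
$$

### 5.2. Recovering exact values

We regard the elements of $\mathcal S$ as functions of $(w,t)$. Setting all $t_v=1$ gives their exact values.

**Lemma 5.3.** *For every $g\in\mathcal S$ there is $h\in\mathcal S$ such that*
$$
\int_{(0,1)^e}\Big(g\prod_{v\text{ test}}(\delta_v)_+^{k+1}\Big)\Big|_{t=1}\,dw=\int_O h\,d\mu .
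$$

*Proof.* Let $\theta$ be one of the $k$ operators $t_a\,\partial/\partial t_a$. We claim that $\theta$ preserves $\mathcal S$. We have
$$
\theta\log(1+r_j)=(1-s_j)\,\theta\log r_j,\qquad \theta s_j=-s_j(1-s_j)\,\theta\log r_j .
$$
Since $\log r_v=\log\gamma_v\pm\log t_v$, the first formula shows by induction along the arrows that $\theta\log r_v\in\mathcal S$. The second formula then proves the claim.

Put $H=g\prod(\delta_v)_+^{k+1}$, a function of class $C^k$. Applying $p\le k$ of the operators $\theta$ to $H$ gives an element of $\mathcal S$ times $\prod(\delta_v)_+^{k+1-p}$. In particular, all these derivatives are bounded. Since $\partial_t(tH)=(1+t\partial_t)H$, integrating in each $t_a$ gives
$$
H(w,1)=\int_{(0,1)^k}\prod_a\Big(1+t_a\frac{\partial}{\partial t_a}\Big)H\;dt=\int_{(0,1)^k}h\prod_{v\text{ test}}(\delta_v)_+\;dt
$$
for some $h\in\mathcal S$. Finally, $(\delta_v)_+$ is the length of the range $s_i<s_v<s_j$ of the test coordinate. Integrate over $w$. ∎

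*Proof of Theorem 5.1.* Take $D$ and $P_1,\dots,P_m$ from Corollary 3.3. Write $P_l=A_l-B_l$, where $A_l$ and $B_l$ are nonzero polynomials in $w$ with positive coefficients.

The functions $w_i$ and $1-w_i$ are subtraction-free in the variables $r_i=(1-w_i)/w_i$. Hence so are $A_l$ and $B_l$. So is $D-1$: by Bernstein's theorem, a polynomial positive on $I$ has positive coefficients in the basis $\prod_i w_i^{a_i}(1-w_i)^{M-a_i}$ for large $M$.

By Lemma 4.3, there is a circuit that computes $D-1$ and has a test for each pair $(A_l,B_l)$. Its set $O$ is nonempty, because all the $P_l$ are positive when the $\xi_l$ are close to $1$.

The exact values of elements of $\mathcal S$ include all of $\mathbb Q[w,1/D]$. At the $l$th test, the exact value of $\delta_v$ is $P_l/((1+A_l)(1+B_l))$.

Now take $N=k+1$ in Corollary 3.3, and choose $g\in\mathcal S$ with exact value
$$
R_N\prod_l(1+A_l)^N(1+B_l)^N.
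$$
The left side of Lemma 5.3 is then $\alpha$, and (5.1) finishes the proof. ∎

## 6. Cohomology of $\mathcal M_\Lambda$

In this section, $H^*$ denotes either geometric $\ell$-adic cohomology with its action of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, or rational singular cohomology with its mixed Hodge structure.

**Theorem 6.1.** *Let $W$ be a simple subquotient of the cohomology of a smooth projective variety over $\mathbb Q$. There is a sparse algebra $\Lambda$, with $n$ simple modules, such that a Tate twist of $W$ is a subquotient of $H^n(\mathcal M_\Lambda)$.*

The main step is to realize a given variety, birationally, as an intersection of hypersurfaces $F_M=0$.

**Proposition 6.2.** *Let $V\subset\mathbb A^d$ be an irreducible hypersurface over $\mathbb Q$, and let $V^\circ$ be a smooth dense open subset. There are a sparse algebra $\Lambda$ with $n$ simple modules, a dense open subset $Z\subset V^\circ$, and a surjection*
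$$
H^n(\mathcal M_\Lambda)\longrightarrow H^{d-1}(Z)(-c),\qquad c=n-d+1 .
$$

*Proof.* Let $P$ be an irreducible equation of $V$. Let $P'$ be a polynomial over $\mathbb Q$ that vanishes on $V\setminus V^\circ$ but not on $V$. Say that a circuit *runs* at a complex input $x$ if the successive exact values all avoid $0$ and $-1$. This is a Zariski open condition, and it holds at positive inputs.

*Step 1: the circuit.* We construct a circuit that runs at some point of $V$ and has two tests, whose pairs of exact values differ by $P$ and by $P'$.

Fix a circuit with inputs $(x,a)$ that computes the generic polynomial $\sum a_\nu x^\nu$ of degree $\max(\deg P,\deg P')$. Fix also a circuit computing $1=x_1/x_1$. After translating $V$ by a rational vector, there is a point $x_0\in V(\overline{\mathbb Q})$ at which the second circuit runs, and at which the first runs for all $a$ in a dense open set.

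In this open set choose positive rational vectors $a,b$ such that $a-b$ is the coefficient vector of $P$. Do the same for $P'$. Compute the entries of these four vectors from the constant $1$; all intermediate values are positive constants. Feed them into four copies of the first circuit, and add the two tests. The resulting circuit runs at $x_0$.

*Step 2: the intersection.* We single out $c$ of the $F$-polynomials, $E_1,\dots,E_c$. By Lemma 4.2, the following are equations of this kind. In order, they are:

* $r_v=\gamma_v$ at each relay and gate, listed compatibly with the arrows;
* $r_v=r_i$ at each of the two tests;
* $r_v=r_j$ at the first test.

Let $Y$ be the complement in the torus of the zero sets of all the other $F$-polynomials. It is affine. Put $Z_p=\{E_1=\dots=E_p=0\}\subset Y$. Each of the first $c-1$ equations solves for a new coordinate. So for $p<c$, the scheme $Z_p$ is an open subset of $\mathbb A^{n-p}$.

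We check which points of the input space are removed from $Z_{c-1}$ by the other non-simple modules.

* If the in-star at a gate has $F=0$, then its arrow $i\to v$ has $F=y_j/(1+y_j)\ne0$, and symmetrically for $j\to v$.
* If both arrows of an out-star have $F=0$, then the out-star has $F=y_i/(1+y_i)\neq0$.
* If the arrow $i\to v$ into a test has $F=0$, then the in-star has $F=-y_j\ne0$.
* The arrow $j\to v$ into the second test removes the locus $P'=0$.

Thus $Z:=Z_c$ is the set of points of $V$ at which the circuit runs and $P'\ne0$. It is a dense open subset of $V^\circ$. In particular, every $Z_p$ is smooth and affine of dimension $n-p$.

*Step 3: residues.* Let $U_p$ be the open subset of $Z_p$ on which $E_{p+1},\dots,E_c$ do not vanish. Then $U_0=\mathcal M_\Lambda$ and $U_c=Z$. The union $U_p\cup U_{p+1}$ is a smooth affine variety of dimension $n-p$, in which $U_{p+1}$ is a smooth divisor. The Gysin sequence contains
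$$
H^{n-p}(U_p)\to H^{n-p-1}(U_{p+1})(-1)\to H^{n-p+1}(U_p\cup U_{p+1}).
$$
The last group vanishes, because an affine variety has no cohomology above its dimension. Composing these $c$ surjections proves the proposition. ∎

*Proof of Theorem 6.1.* Choose an irreducible smooth projective variety $V$ over $\mathbb Q$ of least dimension $p$ whose cohomology has a twist of $W$ as a subquotient. By the weak Lefschetz theorem and its dual, this twist occurs in $H^p(V)$.

The variety $V$ is birational to a hypersurface in $\mathbb A^{p+1}$. So Proposition 6.2 gives a dense open set $Z\subset V$ and a surjection $H^n(\mathcal M_\Lambda)\to H^p(Z)(-c)$.

By [De, Corollaire 8.2.8], the kernel of $H^p(V)\to H^p(Z)$ is the image of the Gysin map from a resolution of $V\setminus Z$. The same holds $\ell$-adically, by comparison. By the minimality of $p$, no twist of $W$ occurs in this kernel. Hence a twist of $W$ occurs in $H^p(Z)$. ∎

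**Corollary 6.3.** *The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts faithfully on $\bigoplus_\Lambda H^*(\mathcal M_\Lambda)$, where $\Lambda$ ranges over the sparse algebras.*

*Proof.* An element acting trivially acts trivially on $\mathbb Q_\ell(-1)\subset H^1(\mathcal M_{\mathbb C})$. By Theorem 6.1 it then acts trivially on the semisimple representation $H^0(\operatorname{Spec}K)$, for every number field $K$. ∎

## 7. High-energy limits on the positive part

**Theorem 7.1.** *Let $\alpha$ be a positive real period. There are a path algebra $\Lambda$ of type $A$, integer vectors $X,X'$, and positive integers $a_j,b_j$ such that $\mathcal A_\Lambda(X+NX')$ converges for $N\ge2$ and*
$$
\alpha=\lim_{N\to\infty}\frac{\mathcal A_\Lambda(X+NX')}{\prod_{j}\mathrm B(a_jN,b_jN)} .
$$

The idea is that a large exponent forces a cross-ratio to take a chosen rational value, and that such conditions can perform arbitrary arithmetic.

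### 7.1. Cross-ratios

Take $\Lambda$ linearly oriented of type $A_n$. Its $F$-polynomials are $1+y_i+y_iy_{i+1}+\dots+y_i\cdots y_j$. Put $y_i=(z_{i+1}-z_i)/(z_i-z_{i-1})$. The positive part becomes the space of points $z_0<\dots<z_{n+1}$, together with $\infty$, in which we may fix any two of the finite points at $0$ and $1$.

The monomials are then exactly the Laurent monomials in the differences $z_i-z_j$, and $\prod dy_i/y_i$ is a monomial times $\prod dz_i$. For four of the points $p_1<p_2<p_3<p_4\le\infty$, put
$$
\tau=\frac{(p_2-p_1)(p_4-p_3)}{(p_3-p_2)(p_4-p_1)}>0 .
$$
Then $\tau$, $1+\tau$ and the derivatives of $\log\tau$ in the finite $p_i$ are all monomials.

For a rational number $c=a/b>0$, with $a,b$ positive integers, put
$$
K_{c,N}(\tau)=\frac1{\mathrm B(aN,bN)}\left(\frac{\tau^a}{(1+\tau)^{a+b}}\right)^N .
$$
This function has its unique maximum at $\tau=c$. The definition of $\mathrm B$ and Stirling's formula give three facts.

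* **(K1)** $K_{c,N}\,d\tau/\tau$ is a probability measure, which converges weakly to the point mass at $c$.
* **(K2)** $\sup K_{c,N}=O(\sqrt N)$, and $\int(1+1/\tau)K_{c,N}\,d\tau/\tau$ is bounded for $N\ge2$.
* **(K3)** Outside any fixed neighbourhood of $c$, both this supremum and this integral decay exponentially in $N$.

### 7.2. Constructions on a line

**Definition 7.2.** A *construction* is a finite list of *points*, which are $\infty$ and regular functions on $I=[0,1]^e$. It begins with $\infty,0,1,2,\dots,2e+1$, followed by the *inputs* $2i+w_i$ for $1\le i\le e$. We require two conditions.

1. The ranges of the points on $I$ are pairwise disjoint, except that the range of the $i$th input contains $2i$ and $2i+1$.
2. Each point other than $\infty,0,1$ and the inputs comes with three earlier points, such that the four have disjoint ranges and constant cross-ratio. This quadruple is the *link* of the point.

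Any rational constant outside the existing ranges can be appended to a construction. We always form its link with $0,1,\infty$.

**Lemma 7.3.** *Let $g$ be regular on $I$. Any construction can be extended to contain a point $C+g$, where $C$ is a rational number as large as we wish, and the range of $C+g$ is as far as we wish from the other finite ranges.*

*Proof.* Say that $g$ is *stored* if $g+C_0$ is a point for some $C_0\in\mathbb Q$. The $w_i$ and the constants are stored, and extending a construction keeps stored functions stored. We describe three extensions.

*Moving and scaling.* Let $p=g+C_0$ be a point and let $\lambda\in\mathbb Q\setminus\{0,1\}$. Append the constant $b=(C-\lambda C_0)/(1-\lambda)$ and then the point
$$
\lambda p+(1-\lambda)b=\lambda g+C,
$$
linked to $p,b,\infty$. As $C\to\infty$, the two new points move far from each other and from all earlier finite points. Using $\lambda=-1$ twice covers the case $\lambda=1$. It therefore suffices to show that every regular function can be stored.

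*Adding.* Let $g$ and $h$ be stored. First store $2g$ at a point $p$. Then append $p'=2h+C$ by the first extension with $\lambda=2$; its auxiliary constant is near $-C$. For large $C$ we can append $(p+p')/2$, which is near $C/2$, linked to $p,p',\infty$. This stores $g+h$.

*Inverting.* Let $g>0$ be stored, and fix a rational number $q>\max g$. Move $g$ to a point $C+g$ far from all others. Append the constants $C\pm q$ and the point $C+q^2/g$. The four points satisfy
$$
C-q<C+g<C+q<C+q^2/g
$$
and have cross-ratio $\tau=1$. After scaling, this stores $1/g$.

So the functions that can be stored form a $\mathbb Q$-vector space that is closed under inverting positive functions. The identity $1/g-1/(g+1)=1/(g^2+g)$ shows that it contains the squares of its positive elements. Adding constants and polarizing, it is closed under products. Hence it contains all regular functions. ∎

### 7.3. Proof of Theorem 7.1

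Write $\alpha$ in the form (3.1), with $R>0$ on $I$. By Lemma 7.3, there is a construction containing points $C_l+P_l$ with $C_l>1$ and with ranges in $(1,\infty)$. Put
$$
g=R\prod_{l=1}^m\frac{\partial_{\xi_l}P_l}{C_l-1},
$$
a positive regular function. Extend the construction by a point $C+g$ and by the constants $C$ and $C+q$, where $C>1$ and $q>\max g$.

For each finite point $f$ of the construction, introduce a variable $z_f$, with $z_0=0$ and $z_1=1$. Order these variables as the points $f(w)$ are ordered for $w\in(0,1)^e$. This defines the positive part for an algebra $\Lambda$ of type $A_n$, where $n$ is the number of free variables.

*Coordinates.* Let $\tau_1,\dots,\tau_{n-e}$ be the cross-ratios of the links, as functions of the $z_f$. Let $c_1,\dots,c_{n-e}\in\mathbb Q_{>0}$ be their constant values in the construction. Define $w_i\in(0,1)$ by requiring that the variable of the $i$th input is $z_{2i}+w_i(z_{2i+1}-z_{2i})$.

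The $z_f$ are recovered one at a time from $(w,\tau)$. So these functions embed the positive part as an open subset $\Omega$ of $(0,1)^e\times\mathbb R_{>0}^{n-e}$. The Jacobian is triangular with monomial diagonal entries, so
$$
d\mu=dw\prod_{j\le n-e}\frac{d\tau_j}{\tau_j}
$$
is a monomial times $\prod dy_i/y_i$.

At $\tau=c$ we have $z_f=f(w)$. By compactness of $I$ and disjointness of the ranges, there is a closed box $U$ around $c$ such that the $z_f$ are smooth on $I\times U$ and $(0,1)^e\times U\subset\Omega$.

*The integral.* Add $m$ further cross-ratios, with target values as follows:
$$
\tau_{n-e+l}=\frac1{z_{C_l+P_l}-1},\qquad c_{n-e+l}=\frac1{C_l-1}.
$$
Let $h$ be the monomial $z_{C+g}-z_C$. On $\Omega$ we have $0<h<z_{C+q}=1+1/\tau_*$, where $\tau_*$ is the cross-ratio of the link of $C+q$. Put
$$
J_N=\int_\Omega h\prod_{j=1}^{n-e+m}K_{c_j,N}(\tau_j)\,d\mu .
$$
By (K1) and (K2), this converges for $N\ge2$. It has the form of the quotient in the theorem, with $c_j=a_j/b_j$. It remains to show that $J_N\to\alpha$.

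*The limit.* By (K1)–(K3) and the bound on $h$, the part of $\Omega$ outside $I\times U$ contributes a term tending to $0$. On $I\times U$, consider the map
$$
\Theta:(x,\xi,\tau_1,\dots,\tau_{n-e})\longmapsto(x,\tau_1,\dots,\tau_{n-e+m}).
$$
All the $\tau_j$ equal their targets exactly on the compact set
$$
\Gamma=\{\xi_l=\varphi_l(x)\text{ for all }l,\ \ \tau_j=c_j\text{ for }j\le n-e\}.
$$
Along $\Gamma$, the matrix $(\partial\log\tau_{n-e+l}/\partial\xi_{l'})$ is diagonal, with nonzero entries $-\partial_{\xi_l}P_l/(C_l-1)$.

By the implicit function theorem and compactness, there is a small box $U'$ around $(c_1,\dots,c_{n-e+m})$ such that $\Theta$ is a diffeomorphism over $[0,1]^d\times U'$. Outside this region some $\tau_j$ is bounded away from $c_j$. By (K2) and (K3), the contribution from there tends to $0$.

What remains is
$$
\int_{[0,1]^d\times U'}G(x,\tau)\,dx\prod_{j=1}^{n-e+m}K_{c_j,N}(\tau_j)\frac{d\tau_j}{\tau_j},
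$$
where $G$ is continuous. On $\Gamma$ we have $h=g$, so the choice of $g$ gives
$$
G(x,c)=R(x,\varphi_1(x),\dots,\varphi_m(x)).
$$
By (K1) and (3.1), the limit is $\alpha$. ∎

## 8. Small examples

### 8.1. A logarithm from five points

For the quiver $1\to2$, put $w=1/(1+y_1)$ and $\tau=y_2(1+y_1)$. Then $1+\tau$ and $1+\tau w$ are $F$-polynomials, and
$$
\frac1{\mathrm B(N,N)}\int_0^1\!\!\int_0^\infty\Big(\frac{\tau}{(1+\tau)^2}\Big)^N\frac{1}{1+\tau w}\,\frac{d\tau}{\tau}\,dw\ \longrightarrow\ \int_0^1\frac{dw}{1+w}=\log2 .
$$
By Brown's theorem, each term of this sequence lies in $\mathbb Q+\mathbb Q\pi^2$.

### 8.2. An elliptic curve with two vertices

Take the quiver $1\to2$ with a loop at each vertex, modulo all paths of length two. Its separated quiver has type $A_4$, so the algebra has finite representation type. The four-dimensional indecomposable has
$$
F=(1+y_1)+(1+y_1+y_1^2)(y_2+y_2^2).
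$$
With $\eta=(2y_2+1)(1+y_1+y_1^2)$, the equation $F=0$ becomes
$$
\eta^2=(y_1^2+y_1+1)(y_1^2-3y_1-3).
$$
This defines a curve $E$ of genus one. It is smooth away from $1+y_1+y_1^2=0$, which is the zero set of another $F$-polynomial. The residue argument of Proposition 6.2 shows that $H^1(E)(-1)$ is a subquotient of $H^2(\mathcal M_\Lambda)$, where $E$ is taken smooth and projective. So two simple modules are already enough to leave the class of mixed Tate motives.
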